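\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\wtV}{\widetilde{V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{End reductions, free products, and covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected, orientable, irreducible open 3--manifold with finitely generated fundamental group. Myers proved that an end reduction $V$ of $M$ at an algebraically disk busting link is connected and that $\pi_1(V)\to\pi_1(M)$ is an isomorphism. We give a short proof from the definition of an end reduction, using one minimal choice and the Kurosh subgroup theorem.

The same minimal choice gives Myers' results on covering spaces: if $M$ is covered by $\R^3$, then so is $V$, and a standard set of lines covering a knot remains standard over the end reduction at that knot.
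\end{abstract}

\maketitle

\section{Introduction}

By the tameness theorem of Agol \cite{Ag} and Calegari--Gabai \cite{CG}, formerly the Marden Conjecture, a complete hyperbolic 3--manifold $M$ with finitely generated fundamental group is the interior of a compact 3--manifold. Both proofs, and the later one by Soma \cite{So}, pass from $M$ to an open subset $V$ called an end reduction. This notion is due to Brin and Thickstun \cite{BT,BT2}, following Brown and Feustel \cite{BF}. Agol and Soma need to know that the fundamental group survives the passage, and both quote the following result \cite[Theorem 9.2]{My}.

\begin{thm}[Myers]\label{main}
Let $M$ be a connected, orientable, irreducible open 3--manifold with $\pi_1(M)$ finitely generated. Let $\gamma$ be an algebraically disk busting link in $M$ with no null-homotopic component, and let $V$ be an end reduction of $M$ at $\gamma$. Then $V$ is connected and $\pi_1(V)\to\pi_1(M)$ is an isomorphism.
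\end{thm}

Here a finite set of loops is \emph{algebraically disk busting} if there is no factorization $\pi_1(M)=G_1*G_2$, with both factors non-trivial, in which each of the loops is conjugate into $G_1$ or $G_2$.

Myers' proof is the only one known to us in this generality. It replaces $V$ by a standard model, using the uniqueness theorem of Brin and Thickstun. A lemma of Brown and Feustel arranges that this model is obtained by cutting 1--handles. A compact core is then moved off the co-cores of the handles. For decomposable groups this last step uses the structure of compact cores, a double minimization over cores and curves, and an exchange of handles. Indecomposable groups are treated separately.

We keep track only of the subgroup that the core carries. A free splitting which respects the loops cannot split this subgroup, so the subgroup survives every compression that misses the loops. The proof therefore needs no model for $V$, never moves the core, and has no cases. It uses the definition of $V$, the loop theorem, and the theorems of Scott and Kurosh.

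The principle that an indecomposable subgroup survives cutting along a disk goes back to Scott's work on coherence and compact cores \cite{Sc1,Sc2}; we use it relative to a set of loops. Related compression arguments occur in the literature on tameness. Calegari and Gabai \cite[Section 5]{CG} study end reductions when $\pi_1(M)$ is a free product of free and surface groups, and there are further accounts of tameness by Choi \cite{Ch} and Bowditch \cite{Bo}. We have not compared our argument with these in detail, and we claim no priority for the principle itself.

Myers was motivated by a conjecture of Freedman, later disproved by Freedman and Gabai \cite{FG}, and for that purpose he also proved two theorems about the universal cover of $V$. We recover both. The surgery on balls and the plan of exhausting the cover by suitably nested balls are his. What changes is that his calculus of standardly embedded tangles is replaced by one surjectivity condition on fundamental groups.

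Section 2 gives the definitions and the lemma on minimal choices that is used throughout. Section 3 proves injectivity and Section 4 surjectivity, which completes the proof of Theorem \ref{main} and of Theorems 4.1, 5.1 and 9.1 of \cite{My}. Section 5 treats the universal cover of $V$. Section 6 has two lemmas on nested balls, which Section 7 applies to standard sets of lines.

\section{End reductions}

We work in the PL category; see \cite{He} for standard 3--manifold theory. Throughout, $M$ is a connected, orientable, irreducible open 3--manifold. A compact 3--manifold $J\subseteq M$ is \emph{regular} if $M-J$ is irreducible and has no component with compact closure. Fix a non-empty regular $J$, not necessarily connected. Call a compact 3--manifold $N\subseteq M$ \emph{admissible} if $J\subseteq\inte N$ and every component of $N$ meets $J$.

An open set $V$ is an \emph{end reduction of $M$ at $J$} if the following hold.
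\begin{enumerate}
\item[(E1)] $V=\bigcup_{n\geq1}C_n$, where $C_n\subseteq\inte C_{n+1}$, each $C_n$ is regular and admissible, and $\bd C_n$ is incompressible in $M-J$.
\item[(E2)] (Engulfing.) If $N$ is regular and admissible and $\bd N$ is incompressible in $M-J$, then an ambient isotopy of $M$ fixed on $J$ moves $N$ into $V$.
\item[(E3)] No component of $M-V$ is compact.
\end{enumerate}
For disconnected $J$ we have built in the convention, implicit in \cite[Section 9]{My}, that every component of $V$ meets $J$. An end reduction at a knot or link means one at a regular neighborhood of it. We fix $V$ and the $C_n$. Condition (E3) will not be used.

Suppose $N$ is admissible and $D$ is a properly embedded disk in $N$ which misses $J$. We write $N|D$ for the result of removing a thin product neighborhood of $D$ and discarding any component which misses $J$.

The next lemma is the familiar process of complete compression \cite{BF,BT}, phrased as a minimal choice.

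\begin{lem}\label{min}
Let $K=C_k$ for some $k$. Let $\NN$ be a non-empty collection of admissible manifolds, each containing $K$ in its interior. Suppose that
\begin{enumerate}
\item every admissible manifold which contains a member of $\NN$ is in $\NN$, and
\item if $N\in\NN$ is regular and $D$ is a properly embedded disk in $N$ which misses $K$, then $N|D\in\NN$ for a sufficiently thin neighborhood of $D$.
\end{enumerate}
Then $\NN$ has a regular member whose boundary is incompressible in $M-J$.
\end{lem}

\begin{proof}
Choose $N\in\NN$ to minimize the sum $c(N)$ of the squares of the genera of the components of $\bd N$. Filling in the components of $M-N$ with compact closure only deletes boundary components, so by (1) we may assume that there are none.

A sphere in $M-N$ bounds a ball in $M-J$. This ball misses $N$, because every component of $N$ meets $J$. So $N$ is regular. No component of $\bd N$ is a sphere, since the ball it bounds in $M-J$ would contain a component of $N$ or of $M-N$.

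Suppose $D$ is a compressing disk for $\bd N$ in $M-J$. If $D$ lies outside $N$, attach a 2--handle along it and use (1). If $D$ lies in $N$, then, since $\bd K$ is incompressible in $M-J$, innermost disk exchanges make $D$ disjoint from $\bd K$ and hence from $K$. Pass to $N|D$ and use (2). In either case a boundary component of genus $g$ is replaced by one of genus $g-1$, or by two of positive genera with sum $g$, and some components may be discarded. This lowers $c(N)$, a contradiction.
\end{proof}

\section{$\pi_1$--injectivity}

The following is due to Brin and Thickstun \cite[Proposition 1.4]{BT2}. We derive it directly from (E1) and (E2).

\begin{thm}[Brin--Thickstun]\label{inj}
Each component of an end reduction $V$ of $M$ at $J$ is $\pi_1$--injective in $M$.
\end{thm}

\begin{proof}
Let $\alpha$ be a loop in $V$ which is null-homotopic in $M$. We may assume that it is based in $J$ and transverse to $\bd J$. Choose $K=C_k$ containing $\alpha$. Let $\NN$ consist of the admissible $N$ with $K\subseteq\inte N$ in which $\alpha$ is null-homotopic. Cutting along a disk gives $\pi_1$--injective pieces, so Lemma \ref{min} applies. By (E2) there are $N\in\NN$ and an ambient isotopy $h_t$ fixed on $J$ with $h_1(N)\subseteq V$. Thus $h_1\alpha$ is null-homotopic in $V$.

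Now $\alpha$ is a product of paths in $J$, which $h_1$ fixes, and paths $\beta$ in $M-\inte J$ with ends on $\bd J$. For each such $\beta$ the isotopy is a path homotopy from $\beta$ to $h_1\beta$ in $M-\inte J$. Both paths lie in $C_n-\inte J$ for large $n$. Since $\bd C_n$ is incompressible, the components of $C_n-\inte J$ are $\pi_1$--injective in $M-\inte J$, by the loop theorem and van Kampen's theorem. So $\beta$ is path homotopic to $h_1\beta$ in $V$. Hence $\alpha$ is homotopic to $h_1\alpha$ in $V$.
\end{proof}

\section{$\pi_1$--surjectivity}

We recall two classical results. By Scott's theorem \cite{Sc2}, if $\pi_1(M)$ is finitely generated, then $M$ contains a \emph{compact core}, that is, a compact connected submanifold whose inclusion is an isomorphism on $\pi_1$. By Kurosh's theorem, in the form given in \cite[Chapter I, \S5]{Se}, a group which acts on a tree without inversions and with trivial edge stabilizers is the free product of a free group and the stabilizers of certain vertices, one from each orbit.

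\begin{thm}\label{surj}
Let $V$ be an end reduction of $M$ at $J$, and suppose that $\pi_1(M)$ is finitely generated. Let $\gamma_1,\dots,\gamma_m$ be an algebraically disk busting set of loops in $V$, none null-homotopic in $M$, with at least one in each component of $V$. Then $V$ is connected and $\pi_1(V)\to\pi_1(M)$ is an isomorphism.
\end{thm}

\begin{proof}
Choose $K=C_k$ to contain the $\gamma_i$ and a path in $V$ from each component of $J$ to one of them. Then every component of $K$ contains some $\gamma_i$. Let $\NN$ consist of the connected admissible $N$ with $K\subseteq\inte N$ such that
\begin{quote}
$\pi_1(N)$ has a subgroup $H$ which maps isomorphically onto $\pi_1(M)$ and contains a conjugate $g_i$ of each $\gamma_i$.
\end{quote}
Any connected $N$ whose interior contains $K$, a compact core, and homotopies of the $\gamma_i$ into the core is in $\NN$: take $H$ to be the image of the group of the core. Condition (1) of Lemma \ref{min} holds because we may replace $H$ by its image in the larger manifold.

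To check (2), let $D$ be a properly embedded disk in $N\in\NN$ which misses $K$. The lifts of $D$ cut the universal cover of $N$ into regions, which are the vertices of a tree. The group $\pi_1(N)$ acts on this tree without inversions and with trivial edge stabilizers. The element $g_i$ translates a lift of $\gamma_i$, and so it fixes the vertex $v_i$ containing that lift. Since $g_i\neq1$, it fixes no other vertex.

Apply Kurosh's theorem to $H$. Each $g_i$ is conjugate in $H$ into one of the resulting vertex stabilizers. Write $H=H_v*H'$, where $H_v$ is the stabilizer which receives $g_1$ and $H'$ is the product of the other factors. Then $H_v\neq1$, and each $g_i$ is conjugate into $H_v$ or $H'$. Since $H\to\pi_1(M)$ is an isomorphism and the $\gamma_i$ are algebraically disk busting, $H'=1$. Thus $H$ fixes $v$, and so $v_i=v$ for all $i$.

The region $v$ is the universal cover of a component $N'$ of $N$ cut along $D$, and its stabilizer is $\pi_1(N')$. We have just shown that $H\leq\pi_1(N')$ and that each $g_i$ translates a lift of $\gamma_i$ in this region. So $\gamma_i$ lies in $N'$ and is conjugate to $g_i$ in $\pi_1(N')$. By the choice of $K$ we have $K\subseteq\inte N'$. Hence $N|D=N'\in\NN$, which proves (2).

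By Lemma \ref{min} and (E2), an isotopy fixed on $J$ moves some $N\in\NN$ into $V$. Its image is connected, contains $J$, and is $\pi_1$--surjective in $M$. Therefore $V$ is connected and $\pi_1$--surjective, and Theorem \ref{inj} completes the proof.
\end{proof}

Taking the $\gamma_i$ to be the components of a link gives Theorem \ref{main}, and with it Theorems 5.1 and 9.1 of \cite{My}. Theorem 4.1 of \cite{My} concerns the case in which $J$ is connected, $\pi_1(M)$ is indecomposable, and $\pi_1(V)\neq1$. For this take $\gamma_1$ to be any non-trivial loop in $V$; it is non-trivial in $M$ by Theorem \ref{inj}. The assumption made there that $\pi_1(M)$ is not cyclic is unnecessary.

\section{$\wtV$ is homeomorphic to $\R^3$}

From now on $J$ is connected, $p\colon\wtM\to M$ is the universal covering map, and $\wtV$ is a component of $p^{-1}(V)$. We assume that $\wtM$ is homeomorphic to $\R^3$, but not that $\pi_1(M)$ is finitely generated.

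\begin{thm}[Myers {\cite[Theorem 6.1]{My}}]\label{R3}
If $\wtM$ is homeomorphic to $\R^3$, then so is $\wtV$.
\end{thm}

Here we need one result from the general theory, the \emph{strong engulfing property} \cite[Theorem 2.2]{BT}, which is also behind the uniqueness theorem used in \cite{My}. It says that if $N$ is connected and regular, $C_k\subseteq\inte N$, and $\bd N$ is incompressible in $M-C_k$, then an ambient isotopy of $M$ fixed on $C_k$ moves $N$ into $V$.

With Section 7 in view, let $L\subseteq p^{-1}(J)$ be a locally finite, possibly empty, disjoint union of proper lines in $\wtM$. All 3--balls are assumed to have boundary transverse to $L$.

\begin{lem}\label{balls}
Let $A\subseteq\wtV$ be non-empty, compact and connected. Let $\BB$ be a non-empty collection of 3--balls in $\wtM$, each containing $A$ in its interior. Suppose that
\begin{enumerate}
\item each line of $L$ meets each member of $\BB$ in at most one arc,
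\item $\BB$ is invariant under homeomorphisms of $\wtM$ fixed on $A\cup L$, and
\item if $B\in\BB$ is cut along a properly embedded disk which misses $A\cup L$, then the half containing $A$ is in $\BB$.
\end{enumerate}
Then some member of $\BB$ lies in $\wtV$.
\end{lem}

\begin{proof}
Choose $K=C_k$ containing $p(A)$. Let $\NN$ consist of the admissible $N$ whose interior contains $K$ and $p(B)$ for some $B\in\BB$. Only condition (2) of Lemma \ref{min} needs checking, so let $N$ and $D$ be as there. The lifts of $D$ miss $A\cup L$. Choose $B\in\BB$ with $p(B)\subseteq\inte N$ so that $\bd B$ meets these lifts transversely in as few circles as possible. Suppose there is a circle, and let $\Delta$ be an innermost disk in a lift of $D$.

If $\Delta\subseteq B$, replace $B$ by the half containing $A$, using (3). Otherwise $\Delta$ and a disk in $\bd B$ bound a ball $B^+$ outside $B$. A line of $L$ which met $B^+$ would leave $B$ and return to it, contrary to (1). So $B^+$ misses $A\cup L$, and by (2) we may replace $B$ by $B\cup B^+$.

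In either case a small push off $\Delta$ gives a member of $\BB$ with fewer circles and with boundary in $p^{-1}(\inte N)$. The whole ball lies in $p^{-1}(\inte N)$, because $N$ is regular and so $p^{-1}(M-\inte N)$ has no compact component. This contradicts the choice of $B$. Hence there are no circles. The lifts of $\bd D$ lie outside $B$, so $p(B)$ misses $D$. Since $p(B)$ is connected and meets $K$, we have $N|D\in\NN$.

Lemma \ref{min} and strong engulfing now give $B\in\BB$ and an ambient isotopy fixed on $K$ which moves $p(B)$ into $V$. The lifted isotopy fixes $A\cup L$. It carries $B$ to a member of $\BB$ which lies in $p^{-1}(V)$ and contains $A$, and which therefore lies in $\wtV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{R3}]
Take $L=\emptyset$, and let $\BB$ consist of all balls whose interior contains $A$. The lemma shows that $\wtV$ is an increasing union of open 3--balls. Such a union is homeomorphic to $\R^3$ \cite{Br}.
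\end{proof}

\section{Nested balls}

Let $B'$ be a 3--ball in $\wtM$, and let $B\subseteq\inte B'$ be a 3--ball or the empty set. Write $B\prec B'$ if
\[
\pi_1(\bd B'-L)\to\pi_1(B'-\inte B-L)
\]
is onto. This relation takes the place of the standard embeddings of \cite[Section 7]{My}.

\begin{lem}\label{cut}
Suppose $B\prec B'$, and a properly embedded disk $\Delta$ missing $B\cup L$ cuts $B'$ into balls $B_1'\supseteq B$ and $B_2'$. Then $B\prec B_1'$ and $\emptyset\prec B_2'$. If $B'\prec Q$, then also $B_1'\prec Q$.
\end{lem}

\begin{proof}
Put $Y_j=B_j'-\inte B-L$ and $S_j=(\bd B'\cap B_j')-L$. Then
\[
\pi_1(B'-\inte B-L)=\pi_1(Y_1)*\pi_1(Y_2),
\]
and by hypothesis this group is generated by the images of $\pi_1(S_1)$ and $\pi_1(S_2)$. Projecting onto each factor shows that $\pi_1(S_j)\to\pi_1(Y_j)$ is onto. This gives the first two assertions. Finally, $Q-\inte B_1'-L$ is obtained from $Q-\inte B'-L$ by gluing on $Y_2$ along $S_2$. By van Kampen's theorem this adds no generators.
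\end{proof}

A \emph{chart} on a ball $B$ is a homeomorphism of pairs
\[
(E,P)\times[-a,a]\to(B,B\cap L),
\]
where $E$ is a disk and $P\subseteq\inte E$ is finite. An \emph{extension} of it to $B'$ is a chart on $B'$ which agrees with it on $E\times[-a,a]$ and has domain $E'\times[-a-1,a+1]$, where $E\subseteq\inte E'$.

We use the product theorem for 3--manifolds (\cite{BC}; see \cite[Theorem 10.2]{He}) in the following form. Let $Z$ be a compact, connected, orientable, irreducible 3--manifold, and let $S\subseteq\bd Z$ be a compact connected surface other than a disk or sphere. If $\pi_1(S)\to\pi_1(Z)$ is an isomorphism, then $(Z,S)\cong(S\times[0,1],S\times\{1\})$.

\begin{lem}\label{chart}
Suppose $B\prec B'$ and $B'$ meets $L$. If $B$ is empty, then $B'$ has a chart. If $B$ meets $L$, then every chart on $B$ extends to $B'$.
\end{lem}

\begin{proof}
We prove both statements by induction on the number of points of $\bd B'\cap L$. Let $Z$ be the result of removing thin open tubes about $L$ from $B'-\inte B$, and let $S=Z\cap\bd B'$. Then $\pi_1(S)\to\pi_1(Z)$ is onto.

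Suppose it is not injective. The loop theorem gives a disk $\Delta$ as in Lemma \ref{cut} with points of $\bd B'\cap L$ on both sides. By that lemma and induction, each $B_j'$ has a chart with domain $E_j\times[-a-1,a+1]$, and the chart on $B_1'$ extends the given one, if any. Parametrize $\Delta$ by $[0,1]\times[-a-1,a+1]$. Two like-oriented embeddings of a disk in the connected surface $\bd B_j'-L$ are ambient isotopic. So after an isotopy of $B_j'$ supported near its boundary and away from $B\cup L$, the chart on $B_j'$ agrees with this parametrization on $\alpha_j\times[-a-1,a+1]$, for a suitably directed arc $\alpha_j\subseteq\bd E_j$. Gluing $E_1$ to $E_2$ along these arcs gives the required chart on $B'$.

Suppose it is injective. A sphere in $Z$ bounds a ball in $B'$ which misses $L$ and hence $B$, so $Z$ is irreducible. By the product theorem $Z\cong S\times[0,1]$. In particular $R=\bd Z-\inte S$ is connected and planar.

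If $B$ is empty, then $R$ is the side of a single tube, and $B'$ is this tube with a collar added along its side. So $B'$ has a chart.

If $B$ is not empty, then no tube has both ends on $\bd B'$, since $R$ is connected, and none has both ends on $\bd B$, since $R$ is planar. The sides of the tubes thus form a collar of $\bd R$ in $R$, and we may take this collar to be $\bd S\times[0,1]$. Extending the product structure over the tubes gives
\[
(B'-\inte B,\,L\cap(B'-\inte B))\cong(\bd B,\bd B\cap L)\times[0,1].
\]
If $E'$ is $E$ with a collar added, then $(E',P)\times[-a-1,a+1]$ is likewise obtained from $(E,P)\times[-a,a]$ by adding a collar of pairs. So the chart extends.
\end{proof}

\section{$\wtV\cap p^{-1}(\gamma)$ is standard in $\wtV$}

A 1--manifold $L$ in a 3--manifold $W$ is a \emph{standard set of lines} if $(W,L)\cong(\R^2,X)\times\R$ for some non-empty closed discrete set $X\subseteq\R^2$.

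In \cite{My} the set $X$ is required to be infinite, but finite sets must be allowed in the conclusion below. For example, if $\gamma$ is the core of one handle of an open genus two handlebody, then $V$ is an open solid torus and $\wtV$ contains a single line. Whenever $\wtV$ contains infinitely many lines, the conclusion holds in the stricter sense. In particular it does so when $p^{-1}(\gamma)$ is standard in that sense and Theorem \ref{main} applies, for then $\wtV=p^{-1}(V)$.

\begin{thm}[Myers {\cite[Theorem 8.1]{My}}]
Let $V$ be an end reduction of $M$ at a knot $\gamma$. If $L=p^{-1}(\gamma)$ is a standard set of lines in $\wtM$, then $\wtV\cap L$ is a standard set of lines in $\wtV$.
\end{thm}

\begin{proof}
A \emph{box} is the image of $E\times[-a,a]$ under some homeomorphism $(\R^2,X)\times\R\to(\wtM,L)$, where $E$ is a disk whose boundary misses $X$. Call a ball $B$ \emph{good} if each line of $L$ meets it in at most one arc and every compact subset of $\wtM$ lies in the interior of a box $Q$ with $B\prec Q$. Homeomorphisms of $(\wtM,L)$ preserve goodness.

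Boxes are good. Indeed, let $B=E\times[-a,a]$ lie in the interior of $Q=E'\times[-b,b]$. The upper and lower halves of $Q-\inte B-L$ deformation retract vertically into $\bd Q-L$, and they meet in a connected set. So $B\prec Q$ by van Kampen's theorem.

Let $A_1,A_2,\dots$ be compact sets with union $\wtV$. Let $B_0\subseteq\wtV$ be a small box about a point of $L$. Suppose we have a good ball $B_n\subseteq\wtV$. Choose a compact connected $A\subseteq\wtV$ containing $B_n\cup A_{n+1}$, and let $\BB$ consist of the good balls $B$ with $A\subseteq\inte B$ and $B_n\prec B$. Since $B_n$ is good, $\BB$ contains a box. Conditions (1) and (2) of Lemma \ref{balls} hold by definition, and (3) follows from Lemma \ref{cut}. So there is a ball $B_{n+1}\in\BB$ which lies in $\wtV$.

We obtain an exhaustion $B_0\prec B_1\prec\cdots$ of $\wtV$. By Lemma \ref{chart} a chart on $B_0$ extends successively to charts $(E_n,P_n)\times[-n-1,n+1]\to(B_n,B_n\cap L)$. The union of the disks $E_n$ is a plane in which $\bigcup P_n$ is closed and discrete. The union of the charts is the required homeomorphism.
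\end{proof}

\end{document}
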